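\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{On the Finiteness of the Number of Gaps of the Periodic Polyharmonic Operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that the spectrum of $(-\Delta)^l+q(x)$ in
$L_2(\mathbb{R}^d)$ has finitely many gaps, for all $d\geq2$, $l\geq1$ and all
lattices of periods. The case $l=1$ is the Bethe--Sommerfeld conjecture. The
potential needs $4d^2$ square integrable derivatives, whereas Veliev's theorem
requires a number exponential in $d$. The proof counts the negative
eigenvalues of one finite matrix at two nearby quasimomenta. It does not
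distinguish resonant from non-resonant eigenvalues and does not construct a
simple eigenvalue.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a lattice of full rank in $\mathbb{R}^d$, let
$F=\mathbb{R}^d/\Omega$, and let
$\Gamma=\{\gamma:(\gamma,\omega)\in2\pi\mathbb{Z}\text{ for all }\omega\in\Omega\}$.
We study the self-adjoint operator
\begin{equation}
L=(-\Delta)^l+q(x),\qquad d\geq2,\quad l\geq1, \label{op}
\end{equation}
in $L_2(\mathbb{R}^d)$, where
$q(x)=\sum_{\gamma\in\Gamma}q_\gamma e^{i(\gamma,x)}$ is real and
\begin{equation}
q\in W_2^s(F),\ \text{ i.e. }\
\sum_{\gamma\in\Gamma}|q_\gamma|^2(1+|\gamma|^{2s})<\infty,\qquad s=4d^2.
\label{sob}
\end{equation}
For $t\in\mathbb{R}^d$ let $L_t$ be the operator (\ref{op}) on functions with
$u(x+\omega)=e^{i(t,\omega)}u(x)$, $\omega\in\Omega$. In the basis
$e^{i(\xi,x)}$, $\xi\in t+\Gamma$, it is the sum of the diagonal matrix
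$(|\xi|^{2l})$ and the matrix $(q_{\xi-\xi'})$. By Floquet theory (see
\cite{Ku}), its eigenvalues $\Lambda_1(t)\leq\Lambda_2(t)\leq\dots$ are
continuous in $t$, they tend to infinity uniformly in $t$, and
$\operatorname{Spec}L$ is the union of their ranges, called bands.

We prove that \emph{$\operatorname{Spec}L$ contains a half-line and has
finitely many gaps} (Theorem \ref{main}). This is the main theorem of Veliev's
paper \cite[Theorem 5(c)]{Ve}, where $q\in W_2^{s_0}(F)$ is assumed with
\[
s_0=\tfrac{3d-1}{2}(3^d+d+2)+\tfrac14d3^d+d+6 .
\]
Since $s_0>d3^d\geq4d^2$, our hypothesis is weaker in every dimension. Veliev
reaches the theorem through expansions of Bloch eigenvalues and Bloch
functions on a large set of quasimomenta. Those expansions are neither used
nor reproved here.

The proof that $\rho^{2l}\in\operatorname{Spec}L$ for large $\rho$ takes three
steps, one in each of the remaining sections.

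Step 1. We take a point $a$ with $|a|=\rho$ and the set $S$ of points of
$a+\Gamma$ lying in a thin shell around the sphere $|x|=\rho$. This set splits
into well separated clusters of diameter $o(\rho^{1/2})$. We can choose $a$ so
that $S$ stays at distance at least $c\rho^{1/2}$ from the antipode $-a$.

Step 2. We reduce $L_{a+t}-\rho^{2l}$, for small $t$, to a Hermitian matrix
$M(t)$ indexed by $S$. Up to a very small error, its eigenvalues are functions
$f_\xi(t)$, $\xi\in S$, and $f_\xi$ has gradient $\xi+o(\rho^{1/2})$.

Step 3. We cross the surface $f_a=0$ in the direction of $a$. If $\xi$ points
roughly in this direction, then $f_\xi$ increases together with $f_a$ and does
no harm. Every other surface $f_\xi=0$ is transversal to $f_a=0$, by Step 1,
and we can avoid it. Hence the number of negative eigenvalues of $M(t)$ drops,
and $M(t)$ is singular somewhere on the way.

For $l=1$ the conjecture was proved by Popov and Skriganov \cite{PoS} and by
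Dahlberg and Trubowitz \cite{DT} for $d=2$, by Skriganov \cite{Sk} for $d=3$
and for rational lattices, and by Helffer and Mohamed \cite{HM} for $d=4$.
Karpeshina \cite{Ka} treated singular potentials and the range $4l>d+1$, and
Parnovski and Sobolev \cite{PS1} the range $8l>d+3$. Arbitrary dimensions and
lattices are treated by Veliev \cite{Ve,Ve2} and by Parnovski \cite{Pa}, and
pseudodifferential perturbations in \cite{BP,PS2}. The shortest general
argument known to us is Ivrii's \cite{Iv}, which relies on a pseudodifferential
gauge transform developed in earlier papers. These general proofs construct
precise approximations of the non-resonant eigenvalues, classify the resonant
zones, and treat nearly tangent pieces of the isoenergetic surface by means of
their curvature. The present proof needs none of these three parts.

Several of our ingredients are borrowed. Lemma \ref{cluster} is a quantitative
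form of Bourgain's cluster lemma \cite{Bo}, which Berti and Maspero \cite{BM}
extended to all lattices. The weighting by volumes in its proof follows
P\"oschel \cite{Po}. The matrix $M(t)$ is the classical Schur--Feshbach
complement, and approximate block decompositions occur in \cite{Ve,Pa,PS2,Iv}.
Moving along an isoenergetic surface to avoid other eigenvalues is an idea of
\cite{Ve,Ka}, also used in \cite{Iv}, where the special role of antipodal
points is explicit. Comparing counting functions at different quasimomenta
goes back to \cite{Sk,DT}, and our use of it is close to the final step of
\cite{PS2}. What we have not found in earlier work is the removal of the
antipodal points in advance (Lemma \ref{hole}), after which a Lipschitz estimate
common to all the eigenvalues (Theorem \ref{branches}) suffices.

Throughout, $\rho$ is sufficiently large. The positive constants $c_i$ and all
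$O$ and $o$ estimates depend only on $d,l,\Omega,q$. We put
\begin{equation}
w=\rho^{-3/4}\ln\rho,\qquad R=\rho^{1/(4d)},\qquad\delta=\rho^{1/2-d},
\label{par}
\end{equation}
so that
\begin{equation}
\rho w\geq\rho^{1/4}\geq R^2,\qquad\rho wR^{d-1}=o(\rho^{1/2}),\qquad
\frac1{\rho w^2}=o(\rho^{1/2}). \label{rel}
\end{equation}
We use Weyl's inequality: the $j$-th eigenvalues of two Hermitian matrices
differ by at most the norm of the difference of the matrices.

\section{Lattice Points near a Sphere}

For $a\in\mathbb{R}^d$ with $|a|=\rho$ let
\[
S=\{\xi\in a+\Gamma:\ \big||\xi|-\rho\big|\leq w\}.
\]
Then $a\in S$. Balls of a small fixed radius around the points of $S$ are
disjoint and lie in a shell of bounded width, which gives the first of the
relations
\begin{equation}
\#S=O(\rho^{d-1}),\qquad\big||\xi|^2-|\zeta|^2\big|\leq4\rho w\quad
(\xi,\zeta\in S). \label{shell}
\end{equation}
The second follows from $(\rho+w)^2-(\rho-w)^2=4\rho w$.

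\begin{definition}
Join two points of $S$ if their distance is at most $R$. The connected
components of the resulting graph are called clusters.
\end{definition}

\begin{lemma}
\label{cluster}
Every cluster has diameter $O(\rho wR^{d-1})=o(\rho^{1/2})$.
\end{lemma}

\begin{proof}
Put $A=\rho w$, so that $R\leq\sqrt A$. Fix a cluster $K$ and a point
$\xi\in K$. We choose linearly independent vectors
$\gamma_1,\gamma_2,\ldots\in\Gamma$ of length at most $R$, one at a time. Let
$E_j$ be the span of the first $j$ of them, $\Pi_j$ the orthogonal projection
onto $E_j$, and $p_j=|\Pi_j\xi|$. Let $v_j=|\gamma_1\wedge\dots\wedge\gamma_j|$
be the volume of the parallelepiped they span. We start with $E_0=\{0\}$,
$p_0=0$, $v_0=1$. Since $\gamma_1\wedge\dots\wedge\gamma_j$ is a nonzero vector
of the fixed lattice $\bigwedge^j\Gamma$, we have $c_1\leq v_j\leq R^j$.

A point $\zeta\in S\cap(\xi+E_j)$ has the same component orthogonal to $E_j$
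as $\xi$. Hence (\ref{shell}) gives $|\Pi_j\zeta|^2\leq p_j^2+4A$, and
\begin{equation}
|\Pi_j\zeta|\leq p_j+2\sqrt A. \label{proj}
\end{equation}

Suppose that $K\not\subset\xi+E_j$. As $K$ is connected, there are
$\zeta\in K\cap(\xi+E_j)$ and $\gamma_{j+1}\in\Gamma\setminus E_j$ with
$|\gamma_{j+1}|\leq R$ and $\zeta+\gamma_{j+1}\in K$. By (\ref{shell}),
$2|(\zeta,\gamma_{j+1})|\leq4A+R^2\leq5A$. The vector
$b=\gamma_{j+1}-\Pi_j\gamma_{j+1}$ is orthogonal to $E_j$, so (\ref{proj})
yields
\[
|(\xi,b)|=|(\zeta,b)|\leq|(\zeta,\gamma_{j+1})|+R|\Pi_j\zeta|\leq5A+Rp_j .
\]
Now $p_{j+1}\leq p_j+|(\xi,b)|/|b|$, $v_{j+1}=v_j|b|$ and $|b|\leq R$.
Therefore
\[
v_{j+1}p_{j+1}\leq2R\,v_jp_j+5AR^j,
\]
and by induction $v_jp_j\leq5(2^j-1)AR^{j-1}$.

The process stops at some $j\leq d$ with $K\subset\xi+E_j$. Then
$p_j=O(AR^{d-1})$, and (\ref{proj}) gives $|\zeta-\xi|\leq2p_j+2\sqrt A$ for all
$\zeta\in K$.
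\end{proof}

Put $n=a/\rho$ and $\xi^\perp=\xi-(\xi,n)n$.

\begin{lemma}
\label{hole}
The point $a$ can be chosen so that
\begin{equation}
|\xi^\perp|\geq c_2\rho^{1/2}\quad\text{for all }\xi\in S\text{ with }
(\xi,n)<\rho/2. \label{trans}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega\setminus\{0\}$ and put $\nu=\omega/|\omega|$,
$\beta=2\pi/|\omega|$. Then $(\gamma,\nu)\in\beta\mathbb{Z}$ for all
$\gamma\in\Gamma$. Since $d\geq2$, the function $(a,\nu)$ takes every value in
$[-\rho,\rho]$ on the sphere $|a|=\rho$. Choose $a$ on this sphere with
\[
\rho-\beta\leq(a,\nu)\leq\rho,\qquad2(a,\nu)\in\beta(\mathbb{Z}+\tfrac12).
\]
Then $|a-\rho\nu|^2=2\rho(\rho-(a,\nu))\leq2\beta\rho$.

Let $\xi\in S$ and $z=\xi+a$. Since $z\in2a+\Gamma$, we have
$|(z,\nu)|\geq\beta/2$. The identity $2(z,a)=|z|^2+|a|^2-|\xi|^2$ and
(\ref{shell}) give
\[
\beta\rho\leq2|(z,\rho\nu)|\leq2|(z,a)|+2|z|\sqrt{2\beta\rho}
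\leq4\rho w+|z|^2+2|z|\sqrt{2\beta\rho}.
\]
For $|z|\leq\frac14\sqrt{\beta\rho}$ the right-hand side is at most
$4\rho w+\frac45\beta\rho<\beta\rho$. Consequently
$|\xi+a|>\frac14\sqrt{\beta\rho}$.

If $(\xi,n)<0$, then $-(\xi,n)$ lies between $|\xi|-|\xi^\perp|$ and $|\xi|$.
Hence $|\xi+a|\leq2|\xi^\perp|+w$, and (\ref{trans}) follows. If
$0\leq(\xi,n)<\rho/2$, then $|\xi^\perp|\geq|\xi|-\rho/2\geq\rho/4$.
\end{proof}

From now on $a$ is the point given by Lemma \ref{hole}.

\section{Asymptotic Formulas for the Reduced Matrix}

Here $t$ and $t'$ range over the ball $B=\{t\in\mathbb{R}^d:|t|\leq w/2\}$. Let
\[
h(x)=\frac{|x|^{2l}-\rho^{2l}}{2l\rho^{2l-2}},\qquad\text{so that}\qquad
\nabla h(x)=(|x|/\rho)^{2l-2}x .
\]
In the basis $e^{i(\xi+t,x)}$, $\xi\in a+\Gamma$, the operator
$(L_{a+t}-\rho^{2l})/(2l\rho^{2l-2})$ becomes the operator $D(t)+V$ in
$\ell_2(a+\Gamma)$, where
\[
D(t)=\operatorname{diag}\big(h(\xi+t)\big),\qquad
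V=\Big(\frac{q_{\xi-\xi'}}{2l\rho^{2l-2}}\Big).
\]
The operator $V$ is self-adjoint and independent of $t$. Since $l\geq1$, we
have $\|V\|\leq\sum|q_\gamma|=O(1)$.

Let $P$ be the orthogonal projection onto $\ell_2(S)$. Let $G(t)$ be the
diagonal operator with entries $1/h(\xi+t)$ for $\xi\notin S$ and $0$ for
$\xi\in S$. To estimate it, put $m=\max(1,|x|/\rho)^{2l-1}$ and note that
\[
|h(x)|\geq\frac{m\rho}{2l}\big||x|-\rho\big|,\qquad|\nabla h(x)|\leq m\rho .
\]
If $x=\xi+t$ with $\xi\notin S$, then $\big||x|-\rho\big|\geq w/2$. At such
points $|1/h|\leq4l/(\rho w)$ and $|\nabla(1/h)|\leq16l^2/(\rho w^2)$. By
(\ref{rel}),
\begin{equation}
\|G(t)\|=O(\rho^{-1/4}),\qquad\|G(t)-G(t')\|=o(\rho^{1/2})\,|t-t'|. \label{G}
\end{equation}
We may therefore define
\begin{equation}
T(t)=V(I+G(t)V)^{-1}=\sum_{k=0}^\infty(-1)^kV(G(t)V)^k. \label{T}
\end{equation}
Each term of the series is self-adjoint. From (\ref{G}) and the resolvent
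identity $T(t)-T(t')=T(t)\big(G(t')-G(t)\big)T(t')$ we obtain
\begin{equation}
\|T(t)\|=O(1),\qquad\|T(t)-T(t')\|=o(\rho^{1/2})\,|t-t'|. \label{Tlip}
\end{equation}
The reduced matrix is
\[
M(t)=P\big(D(t)+T(t)\big)P\quad\text{acting in }\ell_2(S).
\]
It is finite, Hermitian and continuous in $t$. We denote by $N(t)$ the number
of its negative eigenvalues, counted with multiplicity.

\begin{lemma}
\label{schur}
If $M(t)$ is singular for some $t\in B$, then
$\rho^{2l}\in\operatorname{Spec}L$.
\end{lemma}

\begin{proof}
We omit the argument $t$. Let $Mu=0$ with $0\neq u\in\ell_2(S)$, and put
$\psi=(I+GV)^{-1}u$. Then $V\psi=Tu$ and $\psi=u-GTu$, so $P\psi=u\neq0$. Since
$DG=I-P$, the vector $\psi$ lies in the domain of $D$, and
\[
(D+V)\psi=Du-(I-P)Tu+Tu=Mu=0 .
\]
Thus $\rho^{2l}$ is an eigenvalue of $L_{a+t}$.
\end{proof}

For a cluster $K$, let $P_K$ be the orthogonal projection onto $\ell_2(K)$ and
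let $M_K(t)$ be the block $P_KM(t)P_K$, acting in $\ell_2(K)$.

\begin{lemma}
\label{block}
For all $t\in B$ we have $\big\|M(t)-\bigoplus_KM_K(t)\big\|\leq\delta$.
\end{lemma}

\begin{proof}
Form $V'$ from $V$ by deleting all $q_\gamma$ with $|\gamma|>R/(4d)$. By
(\ref{sob}) and the Cauchy--Schwarz inequality,
\[
\|V-V'\|\leq\sum_{|\gamma|>R/(4d)}|q_\gamma|=O(R^{d/2-s})=O(\rho^{1/8-d}).
\]
Let $T'=\sum_{k=0}^{4d-1}(-1)^kV'(GV')^k$. By (\ref{G}), the terms of (\ref{T})
with $k\geq4d$ contribute $O(\rho^{-d})$. Hence $\|T-T'\|=O(\rho^{1/8-d})$.

Each term of $T'$ has at most $4d$ factors $V'$, and $G$ is diagonal. So the
$(\xi,\xi')$ entry of $T'$ vanishes when $|\xi-\xi'|>R$, and in particular when
$\xi,\xi'$ lie in different clusters. With $Z=P(T-T')P$ this gives
\[
M-\bigoplus_KM_K=Z-\sum_KP_KZP_K .
\]
The right-hand side has norm at most $2\|Z\|=O(\rho^{1/8-d})=o(\delta)$.
\end{proof}

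\begin{theorem}
\label{branches}
There are real functions $f_\xi$ on $B$, indexed by $\xi\in S$, and a number
$\eta=o(\rho^{1/2})$ with the following properties.

$(a)$ $f_a(0)=O(1)$.

$(b)$ For all $\xi\in S$ and $t,t'\in B$,
\begin{equation}
|f_\xi(t)-f_\xi(t')-(\xi,t-t')|\leq\eta\,|t-t'|. \label{lin}
\end{equation}

$(c)$ For all $t\in B$,
\[
\#\{\xi:f_\xi(t)<-\delta\}\leq N(t)\leq\#\{\xi:f_\xi(t)<\delta\}.
\]
\end{theorem}

\begin{proof}
List the points of each cluster $K$ in nondecreasing order of $h$. If $\xi$ is
the $j$-th point, let $f_\xi(t)$ be the $j$-th smallest eigenvalue of $M_K(t)$.

$(a)$ Weyl's inequality and (\ref{Tlip}) give $f_\xi(0)=h(\xi)+O(1)$, and
$h(a)=0$.

$(b)$ Let $\xi\in K$. By Lemma \ref{cluster}, for all $\zeta\in K$ and $t\in B$,
\[
\nabla h(\zeta+t)=\zeta+O(w)=\xi+o(\rho^{1/2}).
\]
Together with (\ref{Tlip}) this shows that
\[
\|M_K(t)-M_K(t')-(\xi,t-t')I\|\leq\eta\,|t-t'|
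\]
with one $\eta=o(\rho^{1/2})$ for all $K$ and $\xi$. Adding $(\xi,t-t')I$ to
$M_K(t')$ shifts each eigenvalue by $(\xi,t-t')$, so (\ref{lin}) follows from
Weyl's inequality.

$(c)$ The numbers $f_\xi(t)$ are the eigenvalues of $\bigoplus_KM_K(t)$. Apply
Lemma \ref{block} and Weyl's inequality.
\end{proof}

\section{Eigenvalue Crossings and the Bethe--Sommerfeld Conjecture}

We first find a point of the surface $f_a=0$ at which the transversal surfaces
are avoided.

\begin{lemma}
\label{point}
There is a point $t_0$ with $|t_0|\leq3w/8$ such that $f_a(t_0)=0$ and
$|f_\xi(t_0)|>7\delta$ for all $\xi\in S$ with $(\xi,n)<\rho/2$.
\end{lemma}

\begin{proof}
Let $Y=\{y:(y,n)=0,\ |y|\leq w/4\}$, a ball of dimension $d-1\geq1$. For
$y\in Y$ and $|\sigma|\leq w/8$, Theorem \ref{branches} gives
\[
f_a(y+\sigma n)=\rho\sigma+O(1+\eta w)=\rho\sigma+o(\rho w).
\]
So this continuous function of $\sigma$ has a zero $\varphi(y)$ with
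$|\varphi(y)|\leq w/8$. Put $t(y)=y+\varphi(y)n$. By (\ref{lin}) with $\xi=a$,
\[
\rho|\varphi(y)-\varphi(y')|\leq\eta\big(|y-y'|+|\varphi(y)-\varphi(y')|\big).
\]
Hence $|\varphi(y)-\varphi(y')|\leq2\eta\rho^{-1}|y-y'|$ and
$|t(y)-t(y')|\leq2|y-y'|$. Applying (\ref{lin}) to any $\xi\in S$ and using
$|\xi|\leq2\rho$, we get
\begin{equation}
|f_\xi(t(y))-f_\xi(t(y'))-(\xi^\perp,y-y')|\leq6\eta\,|y-y'|. \label{along}
\end{equation}

Now let $(\xi,n)<\rho/2$, and consider the closed set
\[
Y_\xi=\{y\in Y:|f_\xi(t(y))|\leq7\delta\}.
\]
If $y,y'\in Y_\xi$ lie on a line parallel to $\xi^\perp$, then (\ref{trans})
and (\ref{along}) imply
\[
(c_2\rho^{1/2}-6\eta)\,|y-y'|\leq14\delta .
\]
Since $\eta=o(\rho^{1/2})$, it follows that
$|y-y'|=O(\delta\rho^{-1/2})=O(\rho^{-d})$. By Fubini's theorem, the
$(d-1)$-dimensional measure of $Y_\xi$ is $O(\rho^{-d}w^{d-2})$.

There are $O(\rho^{d-1})$ such sets by (\ref{shell}), so their union has
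measure $O(\rho^{-1}w^{d-2})=o(w^{d-1})$. The measure of $Y$ is $c_3w^{d-1}$.
Therefore some $y\in Y$ lies in none of them, and we take $t_0=t(y)$.
\end{proof}

\begin{theorem}
\label{main}
Let $d\geq2$ and $l\geq1$, let $\Omega$ be an arbitrary lattice, and let
$q\in W_2^{4d^2}(\mathbb{R}^d/\Omega)$ be real. Then
$\rho^{2l}\in\operatorname{Spec}L$ for all sufficiently large $\rho$, and
$\operatorname{Spec}L$ has finitely many gaps.
\end{theorem}

\begin{proof}
Take $t_0$ from Lemma \ref{point}, and put $\tau=3\delta/\rho$ and
$t_\pm=t_0\pm\tau n$. Since $\tau<w/8$, the segment $[t_-,t_+]$ lies in $B$. We
claim that for every $\xi\in S$
\begin{equation}
f_\xi(t_+)<\delta\quad\Longrightarrow\quad f_\xi(t_-)<-\delta. \label{imp}
\end{equation}

Case 1: $(\xi,n)\geq\rho/2$. By (\ref{lin}),
\[
f_\xi(t_+)-f_\xi(t_-)\geq2\tau(\rho/2-\eta)\geq2\delta,
\]
which gives (\ref{imp}).

Case 2: $(\xi,n)<\rho/2$. By (\ref{lin}),
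$|f_\xi(t_\pm)-f_\xi(t_0)|\leq2\rho\tau=6\delta$. If $f_\xi(t_+)<\delta$, then
$f_\xi(t_0)<7\delta$. Lemma \ref{point} forces $f_\xi(t_0)<-7\delta$, and so
$f_\xi(t_-)<-\delta$.

For $\xi=a$, the equality $f_a(t_0)=0$ and (\ref{lin}) give
\[
\pm f_a(t_\pm)\geq\tau(\rho-\eta)>\delta .
\]
Thus $a$ satisfies the conclusion of (\ref{imp}) but not its hypothesis. By
Theorem \ref{branches}$(c)$,
\[
N(t_+)\leq\#\{\xi:f_\xi(t_+)<\delta\}<\#\{\xi:f_\xi(t_-)<-\delta\}\leq N(t_-).
\]
The number of negative eigenvalues is constant along a continuous path of
invertible Hermitian matrices. So $M(t)$ is singular for some $t\in[t_-,t_+]$,
and $\rho^{2l}\in\operatorname{Spec}L$ by Lemma \ref{schur}.

We have shown that the spectrum contains a half-line $[\lambda_0,\infty)$. Only
finitely many bands meet $(-\infty,\lambda_0]$, and each band is an interval.
Hence the number of gaps is finite.
\end{proof}

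\end{document}
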